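\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\MM}{\mathcal{M}}\newcommand{\NN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}\newcommand{\ff}{\mathfrak{f}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fD}{\mathfrak{D}}\newcommand{\fP}{\mathfrak{P}}
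\newcommand{\ra}{\rightarrow}\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
\newcommand{\tors}{\operatorname{tors}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rec}{\operatorname{rec}}\newcommand{\nrd}{\operatorname{nrd}}

\title[CM loci: closed formulas, inertness and torsion]{CM loci on modular and Shimura curves: closed formulas, inertness and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary totally real field, we determine in closed form the CM loci on the Shimura curves that generalize $X_0(M,N)$ and $X_1(M,N)$. For every level and every CM order we give the number of closed points, their residue fields and their ramification indices. This extends results of Clark, Clark--Saia and Saia over $\Q$. We also prove a converse to Clark's inertness theorem: a covering of arbitrary level has connected CM fibers over the CM fields if and only if it comes from scalars. As an application, for every degree $d$ and discriminant $\Delta$ we list the groups that occur as the full torsion subgroup of a $\Delta$-CM elliptic curve over a number field of degree $d$.
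\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The subject of this paper is the arithmetic of points with complex multiplication (CM) on modular and Shimura curves, as developed by Bourdon--Clark \cite{BCI}, \cite{BCII}, Clark \cite{Clark}, Clark--Saia \cite{CS} and Saia \cite{Saia}.

\subsection{The Modular Curves}
Let $M \mid N$ be positive integers. The curve $X_1(M,N)_{/\Q}$ classifies elliptic curves $E$ with an embedding $\Z/M\Z \times \Z/N\Z \hookrightarrow E$, and $X_0(M,N)$ is its quotient by the scalars $(\Z/N\Z)^\times$. Let $\OO$ be the order of discriminant $\Delta = \ff^2\Delta_K$ in an imaginary quadratic field $K \subset \C$. We write $h_\Delta$ for its class number, $w_\Delta$ for $\#\OO^\times$, and $K(\ff)$ for its ring class field. The $\Delta$-CM elliptic curves form one closed point $J_\Delta$ of $X(1)_{/\Q}$, and the fiber over $J_\Delta$ is the \textbf{$\Delta$-CM locus}.

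Clark \cite{Clark} determined the $\Delta$-CM locus on $X_0(M,N)$ when $\Delta_K<-4$, and Clark--Saia \cite{CS} treated the two remaining fields. The answer is tabulated in $95$ cases for $X_0(\ell^a)$, and a procedure assembles the general case from these. They also showed that $X_1(M,N) \ra X_0(M,N)$ has connected CM fibers. This gives the degrees of the CM points on $X_1(M,N)$, though not their residue fields. Saia \cite{Saia} obtained a corresponding algorithm for the Shimura curves $X_0^D(N)_{/\Q}$ and $X_1^D(N)_{/\Q}$ with $\gcd(D,N)=1$.

\subsection{The $\Delta$-CM Locus in Closed Form}
We first state our main result for modular curves. Let $\varphi,\psi,\kappa$ be the multiplicative functions whose values at a prime power $\ell^n>1$ are
\[ \varphi(\ell^n)=\ell^{n-1}(\ell-1), \quad \psi(\ell^n)=\ell^{n-1}(\ell+1), \quad \kappa(\ell^n)=\ell^{n-1}\left(\ell-\left(\tfrac{\Delta}{\ell}\right)\right). \]
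A pair $(S,b)$, with $S$ a positive divisor of $N/M$ and $b \in \Z/2S\Z$, is \textbf{admissible} if
\[ b^2 \equiv \Delta \pmod{4S} \quad\text{and}\quad \gcd\left(S,\ b,\ \frac{b^2-\Delta}{4S},\ \frac{N}{MS}\right)=1. \]
For such a pair put
\[ \fa_{S,b} \coloneqq \Z S+\Z\frac{b+\sqrt{\Delta}}{2}, \qquad \mu(S) \coloneqq M\varphi(M)\,\frac{\psi(N)}{\psi(N/M)}\,\frac{\kappa(N/(MS))}{\kappa(N/S)}. \]
In particular $\mu(S)=1$ when $M=1$. For a nonzero ideal $I$ of $\OO$, invertible or not, let $K(\OO,I)$ be the ray class field of $\OO$ modulo $I$ (see \S 2.1).

\begin{thm}\label{MODTHM}
Let $\Delta$ be any imaginary quadratic discriminant, and let $X$ be $X_0(M,N)$ or $X_1(M,N)$. For an admissible pair $(S,b)$ put
\[ H_{S,b} \coloneqq \begin{cases} K(\ff N/S) & X=X_0(M,N) \\ K(\OO,\frac{N}{S}\fa_{S,b}) & X=X_1(M,N). \end{cases} \]
\begin{itemize}
\item[a)] The closed $\Delta$-CM points of $X_{/K}$ fall into classes indexed by the admissible pairs. The class of $(S,b)$ has $\mu(S)$ points, each with residue field $H_{S,b}$.
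\item[b)] Suppose that $M \mid 2$ and $MS \mid b$. Then each point of this class is fixed by $\Gal(K/\Q)$, and its image on $X_{/\Q}$ has residue field isomorphic to $H_{S,b}\cap\R$.
\item[c)] In all other cases each point of this class is conjugate to a different point, lying in the class of $(S,-b)$. Their common image on $X_{/\Q}$ has residue field isomorphic to $H_{S,b}$.
\end{itemize}
\end{thm}

\subsection{Shimura Curves over Totally Real Fields}
Let $F \subset \R$ be a totally real number field with ring of integers $A$. Let $B$ be a quaternion algebra over $F$ that is split at the given real place and ramified at the others, and let $\fD$ be the product of its ramified finite primes. Fix a maximal order $\MM$, and identify $\MM_\fp$ with $M_2(A_\fp)$ for $\fp \nmid \fD$. A hat denotes $\otimes\,\wh{\Z}$. Each compact open subgroup $U \subset \wh{B}^\times$ gives a Shimura curve $X_U$ over $F$, and we write $X(1)$ for the curve with $U=\wh{\MM}^\times$.

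A \textbf{level} consists of nonzero ideals $\fm \mid \fn$ of $A$ prime to $\fD$ and an integer $e_\fp \geq 0$ for each $\fp \mid \fD$. It defines a subgroup $U_1=\prod_\fp U_{1,\fp}$ of $\wh{\MM}^\times$ as follows.

\smallskip\noindent
$\bullet$ For $\fp \nmid \fD$, $U_{1,\fp}$ is the pointwise stabilizer in $\GL_2(A_\fp)$ of $\fn^{-1}A_\fp/A_\fp \oplus \fm^{-1}A_\fp/A_\fp$.

\noindent
$\bullet$ For $\fp \mid \fD$, $U_{1,\fp}$ consists of the units congruent to $1$ modulo the $e_\fp$th power of the maximal ideal of $\MM_\fp$.

\smallskip\noindent
For a subgroup $Z \subset \wh{A}^\times$ let $X_Z$ be the curve with $U=ZU_1$. We write $X_1$ when $Z=1$ and $X_0$ when $Z=\wh{A}^\times$. For $B=M_2(\Q)$ these are the curves of \S 1.1.

Let $K \subset B$ be a totally imaginary quadratic extension of $F$, and let $\OO=A+\ff\Z_K$. We assume that $\ff$ is prime to $\fD$, since otherwise there are no $\OO$-CM points. The \textbf{different} $\fd$ is the ideal of $\OO$ generated by all $x-\ol{x}$ with $x \in \OO$. Put $|\fc|=\#A/\fc$. We define $\varphi,\psi,\kappa$ on ideals of $A$ as above, replacing $\ell$ by $|\fp|$ and $(\frac{\Delta}{\ell})$ by $1$, $-1$ or $0$ according as $\OO/\fp\OO$ is a product of two fields, a field, or nonreduced.

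An ideal $\fa$ of $\OO$ is \textbf{primitive of norm $\fs$} if $\OO/\fa \cong A/\fs$ as an $A$-algebra. It is \textbf{admissible} if moreover $\fs \mid \fn/\fm$ and $\fa_\fp$ is principal for every $\fp \mid \fn/(\fm\fs)$. Put
\[ \mu(\fs) \coloneqq |\fm|\varphi(\fm)\,\frac{\psi(\fn)}{\psi(\fn/\fm)}\,\frac{\kappa(\fn/(\fm\fs))}{\kappa(\fn/\fs)}. \]
Each $\fp \mid \fD$ is inert or ramified in $K$. Let $\fq_\fp$ be the prime of $\OO$ over it, and put
\[ \fb \coloneqq \prod_{\substack{\fp\mid\fD\\ \text{inert}}}\fq_\fp^{\lceil e_\fp/2\rceil}\prod_{\substack{\fp\mid\fD\\ \text{ramified}}}\fq_\fp^{e_\fp}, \qquad
\nu \coloneqq \prod_{\substack{\fp\mid\fD\\ \text{inert}}}2|\fp|^{2\lfloor e_\fp/2\rfloor}\prod_{\substack{\fp\mid\fD\\ \text{ramified}}}\psi(\fp^{e_\fp}). \]
Finally, choose $\iota \in B^\times$ with $\iota x\iota^{-1}=\ol{x}$ for all $x \in K$. Let $c$ denote complex conjugation and $\rec$ the Artin map of $K$, normalized as in Theorem \ref{RECIP}. Here is the main result.

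\begin{thm}\label{MAINTHM}
For an admissible ideal $\fa$ of norm $\fs$, put $I \coloneqq \fn\fs^{-1}\fa\fb$ and $U(I) \coloneqq \wh{\OO}^\times\cap(1+\wh{I})$. Let $H_\fa/K$ be the class field of $K^\times Z\,U(I)$.
\begin{itemize}
\item[a)] The closed $\OO$-CM points of $(X_Z)_{/K}$ fall into classes indexed by the admissible ideals. The class of $\fa$ has $\nu\mu(\fs)$ points. Each has residue field $H_\fa$, and its ramification index over $X(1)$ is $[\OO^\times:A^\times(\OO^\times\cap Z\,U(I))]$.
\item[b)] Suppose that $\fa$ satisfies the \textbf{reality condition}
\begin{equation}\label{REAL}
\fd \subset \fm\,\fa\,\fb\prod_{\fp\mid\fD}\fq_\fp .
\end{equation}
Then each point of the class of $\fa$ is fixed by $\Gal(K/F)$. There is $t \in \wh{K}^\times$ with $(t_\fp\iota)^2=1$ for $\fp\nmid\fD$ and $t_\fp\iota \in U_{1,\fp}$ for $\fp\mid\fD$. For any such $t$, the image of each of these points on $(X_Z)_{/F}$ has residue field isomorphic to the subfield of $H_\fa$ fixed by $\rec(t)\circ c$.
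\item[c)] If \eqref{REAL} fails, each point of the class of $\fa$ is conjugate to a different point, lying in the class of $\ol{\fa}$. Their common image on $(X_Z)_{/F}$ has residue field isomorphic to $H_\fa$.
\end{itemize}
\end{thm}
\noindent
On $X_1$ the field $H_\fa$ is $K(\OO,I)$. On $X_0$ it is the ring class field of the order $A+I$.

\begin{remark}
Here is how these theorems relate to earlier work.
\begin{itemize}
\item[a)] For $X_0(M,N)$ and $X_0^D(N)$ over $\Q$ they put into closed form what \cite{Clark}, \cite{CS} and \cite{Saia} compute case by case. Those papers do not give the residue fields on $X_1$, and do not treat $F \neq \Q$. When $\fD\neq 1$ they also assume $\fm=1$ and $e_\fp=0$.
\item[b)] Bourdon--Clark \cite[\S 7]{BCI} used the annihilator of a torsion point to compute the size of its Galois orbit over $K$, and we start from that idea. Orbits of cyclic subgroups over $K$ were counted by Rosen--Shnidman \cite{RS}. Campagna--Pengo \cite{CP} showed that the $I$-torsion generates $K(\OO,I)$ when $I$ is invertible.
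\item[c)] At trivial level, \eqref{REAL} says that every prime of $\fD$ ramifies in $K$. For $F=\Q$ this is the criterion of Jordan \cite{Jordan} and Gonz\'alez--Rotger \cite[\S 5]{GR}; the latter also treat squarefree level.\footnote{The two cases of this criterion are interchanged where it is quoted in the arXiv version of \cite{Saia}. For $D=6$ and $\Delta=-4$ the prime $3$ is inert, and the residue field must be $\Q(\sqrt{-1})$ because the curve has no real points.}
\item[d)] For an arbitrary subgroup $U$ we give no closed formula, only the standard description in Proposition \ref{COSETS}. For an algorithm counting rational CM points on an arbitrary modular curve, see Novak \cite{Novak}.
\end{itemize}
\end{remark}

\subsection{The Converse of the Inertness Theorem}
The connectedness of the CM fibers of $X_1(M,N) \ra X_0(M,N)$ \cite[Thm. 1.2]{Clark} raises the question of which other coverings behave in this way. We answer it for all level structures. The content of part a) below is the necessity of (i); its sufficiency is immediate from Shimura reciprocity.

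\begin{thm}\label{INERTTHM}
Let $U \subset U'$ be compact open subgroups of $\wh{B}^\times$, and let $f:X_U \ra X_{U'}$ be the natural map.
\begin{itemize}
\item[a)] The following are equivalent, where $K$ ranges over the totally imaginary quadratic extensions of $F$ that embed in $B$.
\begin{itemize}
\item[(i)] We have $U' \subset \wh{A}^\times U$.
\item[(ii)] For every $K$, the fiber of $f_{/K}$ over every closed $K$-CM point is connected.
\item[(iii)] The same holds for all but finitely many $K$.
\end{itemize}
\item[b)] Suppose only that the fiber of $f$ over every closed CM point of $(X_{U'})_{/F}$ is connected. Then $\wh{A}^\times U$ is normal in $\wh{A}^\times U'$, and the quotient is killed by $2$.
\end{itemize}
\end{thm}
\noindent
The quotient in part b) can be nontrivial. The constant extension $X(1)_{/\Q(\sqrt{-1})} \ra X(1)$ has connected CM fibers because each $\Q(J_\Delta)$ has a real place, and its group $\{g \mid \det g \equiv 1 \bmod 4\}$ contains the scalars.

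\subsection{Torsion Subgroups in Every Degree}
The degrees of CM points on $X_1(M,N)$ tell us when $\Z/M\Z\times\Z/N\Z$ \emph{embeds} in the torsion subgroup of a CM elliptic curve in degree $d$. It is a finer question when it \emph{is} the torsion subgroup. Algorithms for a fixed $d$ are discussed in \cite{CCRS} and \cite{CS}. The answer has been given for $d=1$ \cite{Olson}, for $d \leq 13$ \cite{CCRS}, for odd $d$ \cite{BCS}, \cite{BP}, and for $d$ twice a prime \cite{BCh}. We give it for all $d$ and $\Delta$. For $n \mid N$ put
\[ \delta(n) \coloneqq \begin{cases} h_\Delta\varphi(N)\kappa(n)/w_\Delta & N \geq 4 \\ h_{n^2\Delta} & N \leq 3, \end{cases}
\qquad \Delta^* \coloneqq \begin{cases} |\Delta| & \Delta \text{ odd} \\ |\Delta|/2 & \Delta \equiv 4 \pmod 8 \\ |\Delta|/4 & \Delta \equiv 0 \pmod 8. \end{cases} \]

\begin{thm}\label{TORSTHM}
Let $\Delta$ be an imaginary quadratic discriminant, let $M \mid N$, and let $d \in \Z^+$. There is a number field $L$ of degree $d$ and a $\Delta$-CM elliptic curve $E_{/L}$ with $E(L)[\tors] \cong \Z/M\Z\times\Z/N\Z$ if and only if at least one of the following holds.
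\begin{itemize}
\item[(i)] $\Delta$ is a square modulo $4N/M$ and $2\delta(M) \mid d$. Moreover $M$ is even if $\Delta \equiv 1 \pmod 8$, and $N$ is even if $\Delta$ is even.
\item[(ii)] $M=1$ and $\delta\big(N/\gcd(N,\Delta^*)\big) \mid d$. Moreover $N$ is even if $\Delta \not\equiv 5 \pmod 8$; $4 \nmid N$ if $\Delta \equiv 4,8 \pmod{16}$; and $8 \nmid N$ if $\Delta \equiv 16 \pmod{32}$.
\item[(iii)] $M=2$, $\Delta$ is even, and $\delta\big(N/\gcd(N/2,\Delta/4)\big) \mid d$.
\end{itemize}
\end{thm}
\noindent
For instance, in degree $14$ case (i) gives the groups $\Z/43\Z$, $\Z/49\Z$ (for $\Delta=-3$) and $\Z/58\Z$ (for $\Delta=-4$) found in \cite{BCh}. For $\Delta=-8$ the theorem shows that a cyclic group of order divisible by $4$ occurs in no degree at all.

\subsection{Contents}
Section 2 concerns orders and their ray class fields. Section 3 recalls the Galois action on CM points, which reduces Theorem \ref{MAINTHM} to a local problem. Section 4 solves that problem, using one ideal in place of a path in an isogeny volcano. Theorems \ref{MODTHM} and \ref{MAINTHM} are proved in Section 5. In Section 6 we deduce Theorem \ref{INERTTHM} from the injectivity of a Radon transform, and in Section 7 we prove Theorem \ref{TORSTHM}.

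\section{Orders, Primitive Ideals and Ray Class Fields}

\subsection{Ray class fields of orders}
Let $\OO=A+\ff\Z_K$. Each completion has the form $\OO_\fp=A_\fp\oplus A_\fp\theta$, and then $\fd_\fp=(\theta-\ol{\theta})\OO_\fp$. For a nonzero ideal $I$ of $\OO$, the \textbf{ray class field} $K(\OO,I)$ is the abelian extension of $K$ corresponding to $K^\times U(I) \subset \wh{K}^\times$. These fields are studied in \cite{Stevenhagen}, \cite{CP} and \cite{KL}.

\begin{lemma}\label{UNITS}
Let $\fc$ be a nonzero ideal of $A$ and $I$ a nonzero ideal of $\OO$.
\begin{itemize}
\item[a)] We have $[\wh{\OO}^\times:(\wh{A}+\fc\wh{\OO})^\times]=\kappa(\fc)$ and $\wh{A}^\times U(I)=(\wh{A}+\wh{I})^\times$.
\item[b)] If $I=\fc\fa$ with $\fa$ primitive of norm $\fs$, then
\[ I\cap A=\fc\fs, \qquad A+I=A+\fc\OO, \qquad [\wh{\OO}^\times:U(I)]=\varphi(\fc\fs)\kappa(\fc). \]
\end{itemize}
\end{lemma}
\begin{proof}
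a) The first index is $\#(\OO/\fc\OO)^\times/\#(A/\fc)^\times$, which is $\kappa(\fc)$. The second assertion holds because $\wh{A}^\times$ surjects onto the units of $(A+I)/I=A/(I\cap A)$.

b) The first two identities follow from $\fa\cap F=\fs$ and $A+\fa=\OO$. The third follows from them and part a).
\end{proof}

\subsection{Imaginary quadratic orders}

\begin{lemma}\label{DICT}
Let $F=\Q$, $\fm=(M)$ and $\fn=(N)$.
\begin{itemize}
\item[a)] The map $(S,b)\mapsto\fa_{S,b}$ is a bijection from admissible pairs to admissible ideals, and $\ol{\fa_{S,b}}=\fa_{S,-b}$.
\item[b)] For $n \in \Z^+$ we have $\fd \subset n\fa_{S,b}$ if and only if $n \mid 2$ and $nS \mid b$.
\item[c)] For $I=\frac{N}{S}\fa_{S,b}$ we have $[K(\OO,I):K]=h_\Delta[\wh{\OO}^\times:\OO^\times U(I)]=\delta(N/S)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The primitive ideals of norm $S$ are the kernels of the ring homomorphisms $\OO\ra\Z/S\Z$. These are the $\fa_{S,b}$ with $b\in\Z/2S\Z$ and $b^2\equiv\Delta \pmod{4S}$. The ideal $\fa_{S,b}\otimes\Z_\ell$ is principal if and only if it has an element whose norm is $S$ times a unit. This says that $Sx^2+bxy+\frac{b^2-\Delta}{4S}y^2$ represents a unit of $\Z_\ell$, that is, that $\ell$ does not divide all three coefficients.

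b) The different is generated by $\sqrt{\Delta}=-\frac{b}{S}\cdot S+2\cdot\frac{b+\sqrt{\Delta}}{2}$.

c) The first equality holds because $[\wh{K}^\times:K^\times\wh{\OO}^\times]=h_\Delta$. We have $I\cap\Z=N\Z$. If $1\neq\zeta\in\OO^\times$ then $1-\zeta$ divides $2$ or $3$, so $\OO^\times\cap U(I)=1$ when $N\geq 4$. In that case Lemma \ref{UNITS}b) gives the result. If $N \leq 3$ then $\pm U(I)=\wh{\Z}^\times U(I)$, so $K(\OO,I)=K(\ff N/S)$.
\end{proof}

\section{The Galois Action on CM Points}
\noindent
This section contains only known material. The noncuspidal complex points of $X_U$ form the set
\[ B^\times\backslash\big((\C\setminus\R)\times\wh{B}^\times\big)/U. \]
The group $K^\times$ fixes two points $z,\ol{z}$ of $\C\setminus\R$. It is the full stabilizer of each in $B^\times$, and $\iota$ interchanges them. The \textbf{$K$-CM points} are the points $[z,g]$, so they are parametrized by $K^\times\backslash\wh{B}^\times/U$. The point $[z,g]$ has \textbf{$\OO$-CM} if $K\cap g\wh{\MM}g^{-1}=\OO$. We use two properties of the canonical model.

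\begin{thm}\label{RECIP}
For a suitable $F$-embedding $K\subset\C$ and a suitable choice of sign in the Artin map $\rec:\wh{K}^\times\twoheadrightarrow\Gal(K^{\operatorname{ab}}/K)$, the following hold.
\begin{itemize}
\item[a)] \textup{(Shimura \cite{Sh67}; see \cite{Deligne})} Each $[z,g]$ is defined over $K^{\operatorname{ab}}$, and $\rec(t)[z,g]=[z,tg]$.
\item[b)] \textup{(Shimura \cite{Sh75}, Milne--Shih \cite{MS})} Complex conjugation acts on $X_U(\C)$ by $[w,g]\mapsto[\ol{w},g]$.
\end{itemize}
\end{thm}
\noindent
For $B=M_2(\Q)$, part a) is the main theorem of complex multiplication, and part b) says that the conjugate of $\C/\Lambda$ is $\C/\ol{\Lambda}$, compatibly with torsion points. In general part b) gives
\begin{equation}\label{CONJ}
c[z,g]=[\iota^{-1}z,g]=[z,\iota g].
\end{equation}

\begin{prop}\label{COSETS}
Let $U\subset\wh{B}^\times$ be a compact open subgroup.
\begin{itemize}
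\item[a)] The closed $K$-CM points of $(X_U)_{/K}$ correspond to $\wh{K}^\times\backslash\wh{B}^\times/U$. The residue field of the point $g$ is the class field of $K^\times(\wh{K}^\times\cap gUg^{-1})$.
\item[b)] The nontrivial element of $\Gal(K/F)$ acts on these points by $g\mapsto\iota g$. It fixes the point $g$ if and only if $\wh{K}^\times\iota$ meets $gUg^{-1}$.
\item[c)] If $U\subset\wh{\MM}^\times$, the ramification index of $X_U\ra X(1)$ at an $\OO$-CM point $[z,g]$ is $[\OO^\times:A^\times(K^\times\cap gUg^{-1})]$.
\end{itemize}
\end{prop}
\begin{proof}
Parts a) and b) describe the orbits and stabilizers of the action given by Theorem \ref{RECIP}a) and \eqref{CONJ}. For part c), the stabilizer of $z$ in the Fuchsian group uniformizing the component of $[z,g]$ is the image of $K^\times\cap gUg^{-1}$ in $K^\times/F^\times$. On $X(1)$ this image is $\OO^\times/A^\times$.
\end{proof}

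\section{The Local Analysis}
\noindent
In this section we fix a prime $\fp$ and drop it from the notation, so $F,A,K,\OO,B,\MM,U_1$ denote the local objects. Let $\pi$ be a uniformizer of $A$ and $q=|\fp|$. We study
\[ Y \coloneqq K^\times\backslash\{g\in B^\times \mid K\cap g\MM g^{-1}=\OO\}/U_1. \]

\subsection{Primes that split $B$}
Suppose that $B=M_2(F)$. Write $\fm=(\pi^m)$ and $\fn=(\pi^a)$, and put
\[ k \coloneqq a-m, \qquad T_0 \coloneqq \pi^{-a}A/A\oplus\pi^{-m}A/A. \]
A coset $gU_1$ gives a lattice $\Lambda=gA^2$ and an $A$-linear injection $\gamma:T_0\hookrightarrow F^2/\Lambda$. Conversely, any such injection sends the two generators of $T_0$ to $x/\pi^a$ and $y/\pi^m$ for some basis $x,y$ of $\Lambda$. So cosets correspond bijectively to pairs $(\Lambda,\gamma)$. Counting $x$ modulo $\pi^a$ and then $y$ modulo $\pi^m$, we find that the number of $\gamma$ for a given $\Lambda$ is
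\begin{equation}\label{TOTAL}
\varphi(\pi^a)\psi(\pi^a)\cdot q^m\varphi(\pi^m).
\end{equation}

Identify $F^2$ with $K$ as a $K$-module. Then $K^\times\iota$ is the set of \textbf{antilinear} maps $y\mapsto u\ol{y}$ with $u\in K^\times$. The condition $K\cap g\MM g^{-1}=\OO$ says that $\Lambda$ has multiplier ring $\OO=A[\theta]$. In that case $\theta$ is not a scalar on $\Lambda/\pi\Lambda$, so it has a cyclic vector, and $\Lambda$ is free over $\OO$ by Nakayama's Lemma. Thus $Y$ is the set of $\OO^\times$-orbits of injections $\gamma:T_0\hookrightarrow K/\OO$.

The image of $\gamma$ has the form
\[ T=(\pi^{-m}\OO+\pi^{-a}Ax)/\OO, \qquad x\in\OO\setminus\pi\OO. \]
To give $T$ is to give the line spanned by $x$ in $\OO/\pi^k\OO$. So there are $\psi(\pi^k)$ possible images, each arising from the same number of injections. We attach to $T$ the ideal
\[ \fa(T) \coloneqq \ol{x}\OO+\pi^k\OO. \]

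\begin{prop}\label{SPLIT}
Put $s \coloneqq \min(k,\ord_\pi(x\ol{x}))$.
\begin{itemize}
\item[a)] The ideal $\fa=\fa(T)$ is admissible of norm $(\pi^s)$. If $s<k$ then $\fa=\ol{x}\OO$.
\item[b)] The annihilator of $T$ in $\OO$ is $I=\pi^{a-s}\fa$. Hence the stabilizer of $\gamma$ is $\OO^\times\cap(1+I)$.
\item[c)] Every admissible ideal of norm $(\pi^s)$ is attached to exactly $\mu(\pi^s)$ elements of $Y$.
\end{itemize}
\end{prop}
\begin{proof}
a) Multiplication by $\ol{x}$ on $\OO$ is nonzero modulo $\pi$, so its elementary divisors are $1$ and $x\ol{x}$. Hence $\OO/\fa\cong A/\pi^s$. If $s<k$ then $\pi^k\in x\ol{x}A$, so $\fa=\ol{x}\OO$.

b) The kernel of multiplication by $x$ on $\OO/\pi^k\OO$ has the same order as its cokernel, namely $q^s$. It contains $\pi^{k-s}\fa/\pi^k\OO$, which also has order $q^s$. Therefore
\begin{equation}\label{KER}
\{y\in\OO \mid yx\in\pi^k\OO\}=\pi^{k-s}\fa.
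\end{equation}
An element kills $T$ if and only if it is $\pi^my$ for some $y$ in this set.

c) Let $\fa$ be admissible of norm $(\pi^s)$. We claim that $\fa(T)=\fa$ for exactly $\kappa(\pi^{k-s})$ modules $T$.

If $s=k$, then $\fa/\pi^k\OO$ is a line, and $\fa(T)=\fa$ if and only if $\ol{x}$ spans it. So there is exactly one $T$.

If $s<k$, then $\fa$ is principal and not contained in $\pi\OO$, and $\fa(T)=\fa$ if and only if $\ol{x}$ generates $\fa$. So these $T$ form one $\OO^\times$-orbit. By \eqref{KER}, a unit preserves the line of $x$ if and only if it lies in $A+\pi^{k-s}\fa=A+\pi^{k-s}\OO$. The claim now follows from Lemma \ref{UNITS}a).

The number of injections attached to $\fa$ is therefore \eqref{TOTAL} multiplied by $\kappa(\pi^{k-s})/\psi(\pi^k)$. By part b) and Lemma \ref{UNITS}b), each $\OO^\times$-orbit of them has size $\varphi(\pi^a)\kappa(\pi^{a-s})$. The quotient is $\mu(\pi^s)$.
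\end{proof}

\subsection{Reality}
We keep the notation of \S 4.1. The next result holds in every residue characteristic and for any amount of ramification.

\begin{prop}\label{REALITY}
The following are equivalent.
\begin{itemize}
\item[(i)] Some antilinear map $\eta$ with $\eta(\OO)=\OO$ fixes $T$ pointwise.
\item[(ii)] We have $\fd\subset\pi^m\fa(T)$.
\item[(iii)] There is a map $\eta$ as in \textup{(i)} with $\eta^2=1$.
\end{itemize}
When these hold and $s<k$, the map $\eta(y)=(x/\ol{x})\ol{y}$ satisfies \textup{(iii)}.
\end{prop}
\begin{proof}
Write $\fa=\fa(T)$. We first observe that
\begin{equation}\label{GEN}
\fa\neq\OO \implies \fd=(x-\ol{x})\OO.
\end{equation}
Indeed, in that case $x=\alpha+\beta\theta$ is neither a unit nor divisible by $\pi$, which forces $\beta\in A^\times$.

(i) $\implies$ (ii): Write $\eta(y)=u\ol{y}$. As $\eta$ is the identity on $\OO/\pi^m\OO$, we have $u\in 1+\pi^m\OO$ and $\fd\subset\pi^m\OO$. As $\eta$ fixes $x/\pi^a$ modulo $\OO$, we have
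\[ x-\ol{x}\in(u-1)\ol{x}+\pi^a\OO\subset\pi^m\fa. \]
This gives (ii): directly if $\fa=\OO$, and by \eqref{GEN} otherwise.

(ii) $\implies$ (iii): Since $\fd\subset\pi^m\OO$, conjugation is the identity on $\OO/\pi^m\OO$.

Suppose that $s<k$. Then $\fa=\ol{x}\OO$, so $u=x/\ol{x}=1+(x-\ol{x})/\ol{x}$ lies in $1+\pi^m\OO$. It has norm $1$, so it is a unit and $\eta(y)=u\ol{y}$ is an involution. This map fixes $x$ and is the identity on $\OO/\pi^m\OO$.

Suppose that $s=k$. From $\theta-\ol{\theta}=2\theta-(\theta+\ol{\theta})\in\pi^m\OO$ we get $2\in\pi^mA$. So the involution $\eta(y)=-\ol{y}$ is the identity on $\OO/\pi^m\OO$. Moreover
\[ x-\eta(x)=x+\ol{x}=(x-\ol{x})+2\ol{x}\in\pi^m\fa\cap A=\pi^aA. \]
In both cases $\eta$ fixes $T$ pointwise. Finally, (iii) $\implies$ (i) is trivial.
\end{proof}

\subsection{Primes that ramify in $B$}
Now let $B$ be a division algebra and $\fP$ the maximal ideal of $\MM$. Then $K$ is a field and $\OO$ is its ring of integers, with maximal ideal $\fq$. Put $e=e_\fp$, and let $\fb$ and $\nu$ denote the factors at $\fp$ of the quantities in \S 1.3. The group $U_1$ is normal in $B^\times$.

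\begin{prop}\label{RAM}
We have $K^\times\cap U_1=\OO^\times\cap(1+\fb)$ and $\#Y=\nu$. The coset $K^\times\iota$ meets $U_1$ if and only if $\fd\subset\fb\fq$.
\end{prop}
\begin{proof}
The value group of $K$ has index $i=2$ in that of $B$ if $K/F$ is unramified, and index $i=1$ otherwise. So $K\cap\fP^e=\fb$, and
\[ \#Y=[B^\times:K^\times U_1]=i\cdot\frac{\#(\MM/\fP^e)^\times}{\#(\OO/\fb)^\times}. \]
For $e\geq 1$ the numerator is $(q^2-1)q^{2e-2}$, and we get $\#Y=\nu$ in all cases.

Suppose that $K/F$ is unramified, so $\fd=\OO\not\subset\fb\fq$. Since $\iota^2\in F^\times$ is not a norm from $K$, the elements of $K^\times\iota$ have odd valuation in $B$, and none lies in $U_1$.

Suppose that $K/F$ is ramified. If $e=0$, then $K^\times\iota$ contains a unit and $\fd\subset\fq$, as required. Let $e\geq 1$. For the reduced trace pairing, $K\iota$ is the orthogonal complement of $K$, and the dual lattice of $\fP^e$ is $\fP^{-e-1}$. So the projection of $\fP^e$ to $K$ along $K\iota$ is the dual of $K\cap\fP^{-e-1}=\fq^{-e-1}$, namely $\fq^{e+1}\fd^{-1}$. Now $K\iota$ meets $1+\fP^e$ if and only if this projection contains $-1$, that is, if and only if $\fd\subset\fq^{e+1}$.
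\end{proof}

\section{CM Points on $X_Z$}

\subsection{Assembling the local results}
We return to global notation.

\begin{proof}[Proof of Theorem \ref{MAINTHM}]
Step 1: Since $Z$ is central and lies in $\wh{K}^\times$, the set $\wh{K}^\times\backslash\wh{B}^\times/ZU_1$ and the action of $\iota$ on it do not depend on $Z$. Its $\OO$-CM part is $\prod_\fp Y_\fp$, and $Y_\fp$ is a single point for $\fp\nmid\fn\fD$. To a point $g$ we attach the ideal $\fa$ whose components at $\fp\nmid\fD$ are those of \S 4.1 and whose other components are trivial.

By Propositions \ref{SPLIT} and \ref{RAM}, $\fa$ is admissible, each admissible ideal is attached to $\nu\mu(\fs)$ points, and
\[ \wh{K}^\times\cap gZU_1g^{-1}=Z\,U(I). \]
Part a) now follows from Proposition \ref{COSETS}.

Step 2: Replacing $g$ by $\iota g$ replaces $\fa$ by $\ol{\fa}$. The point $g$ is fixed if and only if $K_\fp^\times\iota$ meets $g_\fp U_{1,\fp}g_\fp^{-1}$ for every $\fp$. By Propositions \ref{REALITY} and \ref{RAM}, this is equivalent to \eqref{REAL}. This proves part c) and the first assertion of part b).

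Step 3: Suppose that \eqref{REAL} holds. For $\fp\nmid\fD$, Proposition \ref{REALITY} gives an involution $\eta_\fp\in K_\fp^\times\iota\cap g_\fp U_{1,\fp}g_\fp^{-1}$. For $\fp\mid\fD$ choose any $\eta_\fp\in K_\fp^\times\iota\cap U_{1,\fp}$. Then $\eta=(\eta_\fp)$ lies in $gU_1g^{-1}$, so $\eta=t'\iota$ with $t'\in\wh{K}^\times$. This shows that an idele as in part b) exists.

Let $t$ be any such idele. We may take $\eta_\fp=t_\fp\iota$ for $\fp\mid\fD$. Since $(t\iota)^2=t\ol{t}\iota^2$, the idele $t/t'$ then has norm $1$. By Hilbert's Theorem 90 for ideles, $t/t'=r/\ol{r}$ for some $r\in\wh{K}^\times$, so $t\iota=r\eta r^{-1}$. Put $\sigma=\rec(t)\circ c$ and $P=[z,rg]$. By Theorem \ref{RECIP}a) and \eqref{CONJ},
\[ \sigma P=[z,t\iota rg]=[z,r\eta g]=[z,rg]=P. \]
The point $P$ is a Galois conjugate of $[z,g]$, and $K\cdot F(P)=H_\fa$. As $\sigma$ fixes $F(P)$ and is nontrivial on $K$, its fixed field in $H_\fa$ is $F(P)$.
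\end{proof}

\begin{proof}[Proof of Theorem \ref{MODTHM}]
Take $B=M_2(\Q)$, so $\fb=\OO$ and $\nu=1$. We may choose $\iota$ with $\iota^2=1$, and then $t=1$. Now apply Theorem \ref{MAINTHM} and Lemmas \ref{UNITS} and \ref{DICT}.
\end{proof}

\begin{example}
Let $\Delta=-28$ and $(M,N)=(1,4)$. The admissible pairs are $(1,0)$ and $(4,\pm2)$. So $X_0(4)_{/\Q}$ has two closed $\Delta$-CM points, with residue fields $K(8)\cap\R$ and $K(2)=K$. Their degrees $4$ and $2$ add up to $\psi(4)$. (The multiplicity $2$ printed for this situation in Case 44 of the appendix of \cite{Clark} should be $1$.)
\end{example}

\subsection{Primitive residue fields}
Following \cite{Clark}, call the residue field of a closed $\OO$-CM point \textbf{primitive} if no other such field embeds into it over $F$ as a proper subfield. For $F=\Q$ the next bound is found in \cite{Clark}, \cite{CS} and \cite{Saia}, for the levels treated there.

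\begin{cor}
Up to isomorphism, there are at most two primitive residue fields of $\OO$-CM points on $(X_0)_{/F}$.
\end{cor}
\begin{proof}
Here $H_\fa$ is the ring class field of $A+\fn\fs^{-1}\fb$. It depends only on $\fs$, and replacing $\fs$ by a multiple replaces it by a subfield. Admissibility is a local condition, so some admissible $\fa_1$ has norm divisible by the norm of every admissible ideal. Every residue field containing $K$ then contains $H_{\fa_1}$. Likewise, if some admissible ideal satisfies \eqref{REAL}, then one of them, $\fa_2$, has norm divisible by the norms of all the others. As $\sigma=\rec(t)\circ c$ does not depend on $\fa$, every residue field not containing $K$ contains a copy of $H_{\fa_2}^\sigma$.
\end{proof}

\begin{example}
There is no such bound on $X_1(N)$. Let $\Delta=\Delta_K<-4$, and let $N$ be a product of $r\geq 1$ distinct split primes, all at least $5$. Only $S=1$ falls under Theorem \ref{MODTHM}b). By Lemma \ref{DICT}c), the points of least degree are those with $S=N$. Their residue fields are the ray class fields whose conductors are the $2^r$ ideals of norm $N$. Two of these are isomorphic only if the conductors are equal or conjugate, so there are at least $2^{r-1}$ primitive residue fields.
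\end{example}

\section{Coverings with Connected CM Fibers}
\noindent
The idea of this section is that cosets of maximal tori of $B^\times$ span planes in $B$. Connectedness of the CM fibers then says that a certain function integrates to zero over every such plane.

\subsection{A Radon transform}
The following is a nonarchimedean form of Funk's theorem. Radon transforms of this kind are well studied (see e.g. \cite[\S 5]{Alesker}), and we include a proof only for completeness.

\begin{lemma}\label{FUNK}
Let $\Lambda$ be a free $A_\fp$-module of finite rank at least $3$, and put $\mathbb{S}=\Lambda\setminus\fp\Lambda$. Let $\Psi:\mathbb{S}\ra\C$ be locally constant and $A_\fp^\times$-invariant. Suppose that $\int_{\Pi\cap\mathbb{S}}\Psi=0$, with respect to Haar measure on $\Pi$, for a dense set of two-dimensional subspaces $\Pi\subset\Lambda\otimes F_\fp$. Then $\Psi=0$.
\end{lemma}
\begin{proof}
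Choose $n\geq 1$ such that $\Psi$ is defined modulo $\fp^n$, put $R=A/\fp^n$, and extend $\Psi$ by zero to $\Lambda/\fp^n\Lambda$. The integral is a positive multiple of the sum of $\Psi$ over the image of $\Pi\cap\Lambda$. This image is locally constant in $\Pi$, so the sum vanishes for all $\Pi$. Restricting to direct summands, we may assume that $\Lambda$ has rank $3$.

For a surjective linear form $\lambda:R^3\ra R$ and $0\leq i\leq n$, put
\[ \Psi_i(\lambda)=\sum_{\lambda(x)\in\fp^iR}\Psi(x). \]
We know that $\Psi_n=0$. Add up $\Psi_n(\lambda')$ over all surjective $\lambda'\equiv\lambda \pmod{\fp^i}$. A primitive vector $x$ does not appear if $\lambda(x)\notin\fp^iR$. Otherwise it appears a positive number of times that does not depend on $x$: for $i\geq 1$ the number is $|\fp|^{2(n-i)}$, and for $i=0$ we use that $\GL_3(R)$ is transitive on primitive vectors. Hence $\Psi_i(\lambda)=0$ for all $i$.

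Since $R^\times$ is transitive on the elements of $R$ of a given valuation, $\Psi$ sums to zero over each fiber of $\lambda$. Every additive character of $R^3$ factors through some surjective $\lambda$. So the Fourier transform of $\Psi$ vanishes, and $\Psi=0$.
\end{proof}

\noindent
For a finite set $\Sigma$ of primes, put $B_\Sigma=\prod_{\fp\in\Sigma}B_\fp$ and $A_\Sigma=\prod_{\fp\in\Sigma}A_\fp$. A \textbf{Cartan subalgebra} of $B_\Sigma$ is a product $C=\prod C_\fp$ of \'etale quadratic subalgebras.

\begin{prop}\label{TORI}
Let $V\subset V'$ be compact open subgroups of $B_\Sigma^\times$ containing $A_\Sigma^\times$. If $V'\subset C^\times V$ for every Cartan subalgebra $C$, then $V=V'$.
\end{prop}
\begin{proof}
Put $n=[V':V]$ and $\Phi=n\mathbf{1}_V-\mathbf{1}_{V'}$, a function on $B_\Sigma$.

Step 1: Let $\Pi=\prod\Pi_\fp$, where each $\Pi_\fp\subset B_\fp$ is a plane on which the reduced norm is nondegenerate. We claim that $\int_\Pi\Phi=0$. We may assume that there is $g\in\Pi\cap V'$. A plane in $B_\fp$ containing $1$ is a subalgebra, so $C=\Pi g^{-1}$ is a Cartan subalgebra. By hypothesis the group $H=C\cap V'$ acts transitively on $V'/V$. Therefore $\{y\in H \mid yg\in V\}$ is a coset of a subgroup of index $n$ in $H$. As $H$ is compact, multiplication by its elements preserves additive Haar measure on $C$. So $\int_C\Phi(yg)\,dy=0$, proving the claim.

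Step 2: Let $\mathbb{S}_\fp=\MM_\fp\setminus\fp\MM_\fp$, and let $\pi_\fp$ be a uniformizer of $A_\fp$. For $x\in\prod\mathbb{S}_\fp$ put
\[ \Psi(x)=\sum_{i\in\Z^\Sigma}\Big(\prod_\fp|\fp|^{-2i_\fp}\Big)\Phi\big((\pi_\fp^{i_\fp}x_\fp)_\fp\big). \]
Only finitely many $i$ contribute, since $V'$ is compact. So $\Psi$ is locally constant, and it is $A_\Sigma^\times$-invariant. The sets $\pi_\fp^i(\Pi_\fp\cap\mathbb{S}_\fp)$ partition $\Pi_\fp\setminus\{0\}$. Hence the integral of $\Psi$ over $\prod(\Pi_\fp\cap\mathbb{S}_\fp)$ is $\int_\Pi\Phi=0$.

The nondegenerate planes are dense, so applying Lemma \ref{FUNK} in one variable after another gives $\Psi=0$. But $(\pi_\fp^{i_\fp})_\fp$ lies in a compact subgroup only for $i=0$. Thus $0=\Psi(1)=\Phi(1)=n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{INERTTHM}}
Step 1: Choose a finite set $\Sigma$ containing the primes of $\fD$ such that $U=U_\Sigma\times\prod_{\fp\notin\Sigma}\MM_\fp^\times$ and $U'=U'_\Sigma\times\prod_{\fp\notin\Sigma}\MM_\fp^\times$. Put $V=A_\Sigma^\times U_\Sigma$ and $V'=A_\Sigma^\times U'_\Sigma$. Condition (i) says that $V=V'$.

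Let $C$ be a Cartan subalgebra of $B_\Sigma$. By weak approximation there are infinitely many totally imaginary quadratic extensions $K/F$ with $K_\fp\cong C_\fp$ for all $\fp\in\Sigma$. They embed in $B$, since $C_\fp$ is a field for $\fp\mid\fD$. For each of them, the Skolem--Noether Theorem gives $g\in\wh{B}^\times$ with $g_\fp^{-1}K_\fp g_\fp=C_\fp$ for all $\fp\in\Sigma$.

\smallskip\noindent
Step 2: By Proposition \ref{COSETS}a), the fiber of $f_{/K}$ over the closed point $g$ is connected if and only if $\wh{K}^\times gU'=\wh{K}^\times gU$. So (i) implies (ii), which implies (iii). If (iii) holds, then for each $C$ we get $U'\subset g^{-1}\wh{K}^\times gU$ for some $K$ and $g$ as in Step 1. Hence $V'\subset C^\times V$, and Proposition \ref{TORI} gives (i).

\smallskip\noindent
Step 3: Under the hypothesis of part b), the same argument with Proposition \ref{COSETS}b) gives $V'\subset G_CV$ for every $C$. Here $G_C=C^\times\cup C^\times\iota_C$, where $\iota_C$ is the $\Sigma$-component of $g^{-1}\iota g$.

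Let $v\in V$ generate a Cartan subalgebra $C$. Its conjugates under $G_C$ are $v$ and $\nrd(v)v^{-1}$, both of which lie in $V$. So $v$ fixes every element of $V'/V$. Such $v$ are dense in $V$, so $V$ is normal in $V'$.

For any $C$ the group $G_C\cap V'$ surjects onto $V'/V$. So the image of $C\cap V'$ has index at most $2$ and contains all squares. Let $V''$ be generated by $V$ and the squares in $V'$. Then $V''\subset C^\times V$ for every $C$, and Proposition \ref{TORI} gives $V''=V$. \qed

\section{CM Torsion in Every Degree}
\noindent
In this section $F=\Q$, and $\fg_L$ denotes the absolute Galois group of $L$.

\subsection{Closed subgroups}
Put $j_\Delta=j(\C/\OO)$. A \textbf{model} is an elliptic curve $E$ over a number field $L\subset\C$ together with an isomorphism $E(\C)\cong\C/\OO$. The $\Delta$-CM $j$-invariants are conjugate, so every $\Delta$-CM elliptic curve over a number field becomes a model under a suitable complex embedding.

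The torsion of a model is $K/\OO$. Galois acts on it linearly or antilinearly, so we get a representation
\[ \rho_E:\fg_L\ra\NN \coloneqq \wh{\OO}^\times\rtimes\langle c\rangle. \]
Twisting changes $\rho_E$ by a cocycle with values in $\OO^\times$. So modulo $\OO^\times$, every $\rho_E$ is the restriction of a single homomorphism $\ol{\rho}:\fg_{\Q(j_\Delta)}\ra\NN/\OO^\times$. By \cite{Stevenhagen} or \cite[Thm. 1.4]{BCI}, we have $\ol{\rho}(\fg_{K(j_\Delta)})=\wh{\OO}^\times/\OO^\times$. Since $K\not\subset\Q(j_\Delta)$, the map $\ol{\rho}$ is surjective.

For a finite subgroup $T\subset K/\OO$, let $G_T$ be its pointwise stabilizer in $\NN$, and let $T^*$ be the group of points fixed by $G_T$. We call $T$ \textbf{closed} if $T^*=T$, and we put
\[ d(T) \coloneqq h_\Delta[\NN:\OO^\times G_T]. \]

\begin{prop}\label{CLOSED}
There is a model $E_{/L}$ with $[L:\Q]=d$ and $E(L)[\tors]=T$ if and only if $T$ is closed and $d(T)\mid d$.
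\end{prop}
\begin{proof}
Step 1: Given such a model, we have $\rho_E(\fg_L)\subset G_T$. So $T^*\subset E(L)[\tors]=T$. Moreover $L$ contains the fixed field $L_0$ of $\ol{\rho}^{-1}(\OO^\times G_T/\OO^\times)$, which has degree $d(T)$.

Step 2: Conversely, let $T$ be closed. The field $L_0$ is the field of moduli of $\C/\OO$ with all points of $T$ marked. An elliptic curve with level structure is defined over its field of moduli \cite[Prop. VI.3.2]{DR}, so there is a model $E_{/L_0}$ with $T\subset E(L_0)$. Put $W=\OO^\times\cap G_T$. For any such model, $G=\rho_E(\fg_{L_0})$ satisfies $G\subset G_T$ and $\OO^\times G=\OO^\times G_T$, so $WG=G_T$.

Choose two primes of $L_0$ of good reduction with distinct residue characteristics $p_1,p_2>3$, and choose $\alpha\in L_0$ that is a uniformizer at both. Twist $E$ by the Kummer class of $\alpha$ in $H^1(\fg_{L_0},W)\cong L_0^\times/(L_0^\times)^{\#W}$. The points of $T$ stay rational. Inertia at the $i$th prime now acts on the prime-to-$p_i$ torsion through all of $W$. So every rational torsion point of prime power order is fixed by $W$, hence by $WG=G_T$. It follows that $E(L_0)[\tors]=T$.

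Step 3 (cf. \cite[Thm. 2.1]{BCS}): Let $d=n\,d(T)$. By Northcott's Theorem, the torsion points of degree at most $n$ over $L_0$ generate a finite extension $L'/L_0$. Choose $L/L_0$ of degree $n$ and totally ramified at a prime that is unramified in $L'$. Then $L\cap L'=L_0$, so $E(L)[\tors]=T$.
\end{proof}

\subsection{Classification of closed subgroups}
Let $T\cong\Z/M\Z\times\Z/N\Z$. By Proposition \ref{SPLIT}, its annihilator is $I=\frac{N}{S}\fa$, where $\fa=\fa_{S,b}$ for an admissible pair $(S,b)$, and every admissible pair occurs. We have $G_T\cap\wh{\OO}^\times=U(I)$. Call $T$ \textbf{real} if $G_T\neq U(I)$. By Proposition \ref{REALITY} and Lemma \ref{DICT}, this holds if and only if $M\mid 2$ and $MS\mid b$, and
\begin{equation}\label{DT}
d(T)=\begin{cases}\delta(N/S) & T \text{ is real}\\ 2\delta(N/S) & \text{otherwise.}\end{cases}
\end{equation}
Write $E[I]$ for the subgroup of $K/\OO$ killed by $I$. Let $I^*$ be the intersection of $I$ with all ideals of $\OO$ of index $2$.

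\begin{lemma}\label{LINEAR}
The group of points fixed by $U(I)$ is $E[I^*]$. It equals $T$ if and only if all of the following hold: $S=N/M$; $M$ is even if $\Delta\equiv 1\pmod 8$; and $N$ is even if $\Delta$ is even.
\end{lemma}
\begin{proof}
We compute the ideal generated by $U(I)-1$ in the completion of $\OO$ at a maximal ideal $\fq$. If $I\subset\fq$, it is $I$. Otherwise $U(I)$ contains all local units, so the ideal is $\fq$ if $\#\OO/\fq=2$ and is the unit ideal if not. This proves the first assertion.

The pairing $\operatorname{tr}(xy/\sqrt{\Delta})$ identifies $K/\OO$ with $\operatorname{Hom}(\OO,\Q/\Z)$, so $\#E[I']=\#\OO/I'$ for every nonzero ideal $I'$. Now $T\subset E[I]\subset E[I^*]$, with $\#T=MN$ and $\#E[I]=N^2/S$. So $T=E[I^*]$ if and only if $S=N/M$ and $I=M\fa$ lies in every ideal of index $2$.

If $\Delta\equiv 5\pmod 8$ there is no ideal of index $2$. If $\Delta$ is even there is one; it is the only prime over $2$, so it contains $I$ exactly when $N$ is even. If $\Delta\equiv 1\pmod 8$ there are two, with intersection $2\OO$, and $M\fa\subset 2\OO$ exactly when $M$ is even.
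\end{proof}

\begin{lemma}\label{REALCLOSED}
Let $T$ be real. Then $T$ fails to be closed in exactly the following cases.
\begin{itemize}
\item[a)] $N$ is odd and $\Delta\not\equiv 5\pmod 8$.
\item[b)] $M=1$, $N/S$ is even and $2S\mid b$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta\in G_T$ be the antilinear involution given by Proposition \ref{REALITY}. Then $T^*$ is the subgroup of $E[I^*]$ fixed by $\eta$. Fix a prime $\ell$, and let $m,a,s$ be the $\ell$-adic valuations of $M,N,S$. We compare the $\ell$-primary parts $T_\ell$ and $T^*_\ell$.

Suppose that $a=0$. Then $E[I^*]_\ell\neq 0$ exactly when $\ell=2$ and $\Delta\not\equiv 5\pmod 8$. An involution of a nontrivial finite $2$-group fixes a nonzero element, so this gives case a).

Suppose that $a\geq 1$. The $\ell$-component of $U(I)$ contains $1+\ell^a$, so $T^*_\ell$ has exponent $\ell^a$. Thus $T_\ell^*\neq T_\ell$ if and only if $T_\ell^*\supset E[\ell^{m+1}]$. For $\eta$ to fix $E[\ell^{m+1}]$ we need $\sqrt{\Delta}\in\ell^{m+1}\OO$, which forces $\ell=2$, $m=0$ and $\Delta$ even.

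Assume these conditions. Then $I^*=I$, so $E[2]\subset E[I^*]$ if and only if $I\subset 2\OO$, that is, $s<a$. In that case $\fa_2=\ol{x}\OO_2$ and $\eta_2(y)=(x/\ol{x})\ol{y}$. Conjugation is trivial on $\OO/2\OO$, so $\eta$ fixes $E[2]$ if and only if $x-\ol{x}\in 2\fa_2$. This is equivalent to $\sqrt{\Delta}\in 2\fa_2$: both hold if $\fa_2=\OO_2$, and otherwise we use \eqref{GEN}. Since $S\mid b$, Lemma \ref{DICT}b) turns this into $2S\mid b$. That condition itself forces $\Delta$ to be even, so we obtain case b).
\end{proof}

\subsection{Proof of Theorem \ref{TORSTHM}}
By Proposition \ref{CLOSED}, we must find the multiples of $d(T)$ as $T$ ranges over the closed subgroups isomorphic to $\Z/M\Z\times\Z/N\Z$.

\smallskip\noindent
Step 1: An admissible pair with $S=N/M$ exists if and only if $\Delta$ is a square modulo $4N/M$. So if (i) holds, Lemma \ref{LINEAR} gives a closed $T$, and $d(T)\mid 2\delta(M)$ by \eqref{DT}. Conversely, if $T$ is closed and not real and $d(T)\mid d$, then the same lemma and \eqref{DT} give (i).

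\smallskip\noindent
Step 2: It remains to treat real closed subgroups. The conditions on $\fa$ can be checked one prime at a time, and $\delta(n')/\delta(n)\in\Z$ when $n\mid n'$. So by \eqref{DT} it suffices to find, for each prime $\ell$, whether some $\fa_\ell$ qualifies, and the largest $s=\ord_\ell(S)$ for which one does. Put $a=\ord_\ell(N)$ and $v=\ord_\ell(\Delta)$. For $\ell=2$, reality allows us to write $\fa_2=(2^s,\frac{b_2+\sqrt{\Delta}}{2})$ with $b_2\in\{0,2^s\}$ and $b_2^2\equiv\Delta\pmod{2^{s+2}}$.

\smallskip\noindent
$\bullet$ Let $\ell$ be odd. Reality means that $\fa_\ell=(\ell^s,\sqrt{\Delta})$, so $s\leq\min(a,v)$. Equality is admissible, because either $s=a$ or $\fa_\ell=(\sqrt{\Delta})$.

\smallskip\noindent
$\bullet$ Let $\ell=2$ and $M=2$. Then $b_2=0$, so $\Delta$ is even and $s\leq\min(a-1,v-2)$. Equality is admissible, because either $s=a-1$ or $\Delta/2^{s+2}$ is odd. Lemma \ref{REALCLOSED} imposes no condition. So the largest $S$ is $\gcd(N/2,\Delta/4)$, which gives (iii).

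\smallskip\noindent
$\bullet$ Let $\ell=2$, $M=1$ and $a=0$. Then $s=0$, and Lemma \ref{REALCLOSED} requires $\Delta\equiv 5\pmod 8$.

\smallskip\noindent
$\bullet$ Let $\ell=2$, $M=1$ and $a\geq 1$. The value $s=a$ occurs if and only if $\Delta\equiv 0$ or $4^a\pmod{2^{a+2}}$. This says that $v\geq a+2$ or $(a,v)=(1,2)$. For $s<a$, Lemma \ref{REALCLOSED} requires $b_2=2^s$, and admissibility then says that $\Delta=4^s-2^{s+2}n$, with $n$ odd if $s>0$. The solutions are
\[ s=0,\ v=0; \qquad s=1,\ \Delta\equiv 12 \!\!\pmod{16}; \qquad s=2,\ v\geq 5; \qquad s=v-2\geq 3. \]
The outcome in this last case is recorded in the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\Delta$ & Values of $a\geq 1$ that occur & Largest $s$ \\ \hline
odd & all & $0$ \\
$12 \pmod{16}$ & all & $1$ \\
$4, 8 \pmod{16}$ & $a=1$ & $1$ \\
$16 \pmod{32}$ & $a\leq 2$ & $a$ \\
$0 \pmod{32}$ & all & $\min(a,v-2)$ \\ \hline
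\end{tabular}
\end{center}
Thus for $M=1$ a real closed subgroup exists exactly under the congruence conditions in (ii), and the largest $S$ is then $\gcd(N,\Delta^*)$. \qed

\end{document}
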